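\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{namedtheorem}[1]
 {\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\DeclareMathOperator{\rk}{rk}
\newcommand\Uir{U_{0,r}}
\newcommand\Uim{U_{0,m}}
\newcommand\Uis{U_{0,s}}
\newcommand\code[1]{\ulcorner #1\urcorner}

\begin{document}

\title{Sylow theory for $p=0$ in\\ nonsolvable groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Cherlin--Zilber conjecture predicts that every infinite simple group of
finite Morley rank is algebraic. Work on the conjecture depends on conjugacy
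theorems that can be proved without it. Burdges \cite{Bu06} proved one such
theorem in characteristic zero: in a connected \emph{solvable} group of finite
Morley rank, the Sylow $\Uir$-subgroups, that is, the maximal definable
nilpotent $\Uir$-subgroups, are conjugate. We replace solvability by two
conditions that concern only nonalgebraic simple sections. The main step is a
new conjugacy theorem for Carter subgroups.

Subgroups, sections and actions are always definable. A \emph{Carter subgroup}
is a connected nilpotent subgroup of finite index in its normalizer. A
\emph{bad group} is an infinite simple group whose proper connected subgroups
are nilpotent. A \emph{pseudo-torus} is a divisible abelian group with no
quotient definably isomorphic to the additive group of an interpretable field
\cite{Fr09}. We call a group \emph{atoral} if it contains no nontrivial
pseudo-torus. A \emph{local subgroup} of $G$ is a subgroup $N_G^\circ(A)$ with
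$A\ne1$ abelian, possibly finite. Our first condition is
\begin{quote}
(L)\quad No local subgroup of $G$ has an atoral bad section.
\end{quote}
It holds in every group without bad sections, and in every group whose local
subgroups are solvable (see \cite{DJ12}). It also holds in $K^*$-groups, those
whose proper infinite simple sections are algebraic, and so in bad groups
themselves. It allows bad fields of any characteristic.

For the second condition, an \emph{$r$-root} of a group is a nilpotent
$\Uir$-subgroup which is normalized, but not centralized, by a less unipotent
subgroup (Definition \ref{root}). By Zilber's field theorem, a group with an
$r$-root has a section $k_+\rtimes T$, where $k$ is a field of characteristic
zero and rank $r$, and $T\le k^*$ is infinite.

\begin{namedtheorem}{Theorem \ref{sylow}}
Let $G$ be a group of finite Morley rank satisfying {\rm(L)}, and let $r\ge1$.
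If no nonalgebraic infinite simple section of $G$ has an $r$-root, then the
Sylow $\Uir$-subgroups of $G$ are conjugate. More precisely, if conjugacy fails
in $G$, then it fails in a nonalgebraic simple section of $G$, one of whose
Sylow $\Uir$-subgroups is an $r$-root.
\end{namedtheorem}

For solvable groups both hypotheses are vacuous, and this is Burdges' theorem.
For Carter subgroups the second hypothesis is not needed.

\begin{namedtheorem}{Theorem \ref{carter}}
Let $G$ be a group of finite Morley rank satisfying {\rm(L)}. Then the Carter
subgroups of $G$ are conjugate.
\end{namedtheorem}

The closest earlier result is Fr\'econ's theorem that Carter subgroups are
conjugate in $K^*$-groups \cite{Fr08}. Theorem \ref{carter} contains it, does
not use it, and allows nonalgebraic proper simple sections. In arbitrary
groups, conjugacy is known for maximal decent tori \cite{Ch05}, for maximal
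pseudo-tori \cite{Fr09}, and for \emph{generous} Carter subgroups, those whose
conjugates cover a generic set \cite{Ja06}. The theorem on pseudo-tori settles
the conjugacy of Sylow $\Uir$-subgroups when no field of characteristic zero
and rank $r$ is interpretable. Our concern is the remaining case. There a
Carter subgroup may be a vector space with infinite definable families of
subgroups, and it is not known to be generous. We do not prove either conjugacy
theorem without hypotheses; the remaining obstacles are described at the end.

Sections \ref{sec:uni} and \ref{sec:basic} contain background and first
consequences. Section \ref{sec:pure} grades the rank of a nilpotent group by
unipotence degree, and studies elements involving prescribed degrees. Section
\ref{sec:count} proves our main tool, Theorem \ref{count}, a lower bound for
the rank of the set of ``sufficiently unipotent'' elements. It is modelled on
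Frobenius' theorem that a finite group $H$ has at least $|H|_{\pi}$
$\pi$-elements, and its proof uses an induction in the manner of Alperin's
fusion theorem. In Section \ref{sec:carter} we use it to attach a generic
element of $G$ to a Carter subgroup which need not be generous, a strategy that
goes back to \cite{Fr08}. Section \ref{sec:sylow} treats Sylow
$\Uir$-subgroups.

\section{Unipotence and tori}\label{sec:uni}

Our general references are \cite{BN,Po01}. We write $d(x)$ for the smallest
definable subgroup containing $x$. A group is \emph{minimal} if it is infinite
and its proper subgroups are finite. Sections of torsion-free groups are
torsion-free and connected.

For $r\ge1$, the group $\Uir(G)$ is generated by those connected abelian
subgroups $A$ which are not the sum of two proper subgroups, and whose quotient
by the unique maximal proper connected subgroup is torsion-free of rank $r$
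\cite{Bu04}. A \emph{decent torus} is a divisible abelian group which is the
definable hull of its torsion. We say that a connected \emph{nilpotent} group
$Q$ has \emph{degree $0$} if it is a decent torus, \emph{degree $r$} if
$Q=\Uir(Q)$, and \emph{degree $\infty$} if it has bounded exponent. The degree
of a minimal torsion-free group is its rank.

\begin{fact}[\cite{Bu04,Bu06,FJ08}; see also {\cite[\S2]{DJ12}}]\label{U}
Let $1\le r<\infty$.
\begin{enumerate}[\rm(1)]
\item If $f:G\to H$ is a surjective homomorphism, then $f(\Uir(G))=\Uir(H)$.
If $G$ is solvable, the same holds for the subgroups generated by all subgroups
of degree $0$, or of degree $\infty$.
\item A connected nilpotent group $Q$ has a largest subgroup $Q_s$ of each
degree $0\le s\le\infty$, and is their central product. The product of the
$Q_s$ with $s<\infty$ is divisible, and is torsion-free if $Q_0=1$.
\item If $V<P$ both have degree $r$, then $V<\Uir(N_P(V))$.
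\item Let $Q,R$ be connected nilpotent subgroups, with $R$ normalizing $Q$. If
$Q=\prod_{s\le k}Q_s$ and $R=\prod_{s\ge k}R_s$ for some $0\le k\le\infty$,
then $QR$ is nilpotent.
\item {\rm\cite[Theorem 4.11]{Fr06}} If a connected group $N$ acts on a group
$V$ of degree $r$, then every connected subgroup of $[V,N]$ has degree $r$.
\item A group of degree $r$ centralizes any group of degree $\infty$ that it
normalizes.
\end{enumerate}
\end{fact}

The notation $Q_s$ is kept throughout. By (3) and (4), a subgroup $S$ of
degree $r$ is a Sylow $\Uir$-subgroup if and only if $\Uir(N(S))=S$.

\begin{lemma}\label{nil}
Let $W$ have degree $m$, and let $D$ be a connected nilpotent group normalizing
$W$.
\begin{enumerate}[\rm(1)]
\item If $D_s$ centralizes $W$ for every $s<m$, then $WD$ is nilpotent.
\item If $D$ has degree $s\ne m$ and acts nilpotently on $W/W'$, then
$[W,D]=1$.
\end{enumerate}
\end{lemma}

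\begin{proof}
In (1), $WD$ is the central product of $\prod_{s<m}D_s$ and
$W\prod_{s\ge m}D_s$, and Fact \ref{U}(4) applies. In (2), $W$ and $WD/W'$ are
nilpotent, so $WD$ is nilpotent by P.~Hall's criterion, and Fact \ref{U}(2)
applies.
\end{proof}

\begin{fact}\label{solv}
Every group of finite Morley rank has a Carter subgroup {\rm\cite{FJ05}}. In a
connected solvable group, the Carter subgroups are conjugate
{\rm\cite{Wa94,Fr00}}, and so are the Sylow $\Uir$-subgroups {\rm\cite{Bu06}}.
\end{fact}

\begin{fact}[\cite{Fr09}]\label{tori}
In a group $G$ of finite Morley rank, the maximal pseudo-tori are conjugate,
and their images in a quotient are the maximal pseudo-tori of that quotient.
Every pseudo-torus $T$ lies in a Carter subgroup and satisfies
$N_G^\circ(T)=C_G^\circ(T)$. A connected nilpotent group has a unique maximal
pseudo-torus.
\end{fact}

Thus sections of atoral groups are atoral. Decent tori are pseudo-tori, so the
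divisible nilpotent sections of an atoral group are torsion-free.

Whenever we use ranks of types, the ambient group is assumed sufficiently
saturated and homogeneous; Lemma \ref{transfer} will justify this. The letter
$M$ denotes a small set of parameters, and $\code L$ the canonical parameter of
$L$. Rank is additive on imaginary tuples,
$\rk(a,b/M)=\rk(a/M)+\rk(b/Ma)$; see \cite{Po01}. The subgroup $d(x)$ is
definable over $x$ and the parameters of the ambient group.

For decent tori the next lemma is in \cite{Ch05}. We include the argument for
pseudo-tori (compare \cite{Fr09}).

\begin{lemma}\label{gentorus}
If $G$ is connected and not atoral, then a generic element of $G$ centralizes
a nontrivial pseudo-torus.
\end{lemma}

\begin{proof}
Let $T$ be a maximal pseudo-torus. By \cite{Ch05} we may assume that $T$ is
torsion-free. Fix a series $T=T^0>\dots>T^k=1$ with minimal factors, defined
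over a model $M$. Let $c$ be generic in $H=C_G^\circ(T)$ over $M$.

We claim that $T\le d(c)$. If not, take $i$ maximal with $T\le d(c)T^i$, and
work in $H/T^{i+1}$. Then $X=T^i$ is minimal and $T\le A:=d(c)\times X$. So $X$
is a quotient of $T$, and is a pseudo-torus. Every generic element $c'$ of the
coset $\bar c=cX$ has the same type as $c$ over $M\bar c$, and so gives a
projection $A\to X$ with kernel $d(c')$. Taking differences of two projections,
we obtain for each $y\in X$ a homomorphism $\psi_y:A/X\to X$ with
$\psi_y(\bar c)=y$. It is unique, as $A/X=d(\bar c)$. Hence $\psi_y$ is
uniformly definable and additive in $y$. The quotient $\bar A$ of $A/X$ by the
intersection of the kernels embeds in a finite power of $X$, and so is
isomorphic to a power of $X$. Now $(a,z)\mapsto(a,z+\psi_y(a))$ is a nontrivial
action of the connected group $X$ on the pseudo-torus $\bar A\times X$,
contrary to Fact \ref{tori}.

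So $T$ is the unique maximal pseudo-torus of $d(c)$. For $h\in G$ generic over
$Mc$, the group $T^h$ is therefore definable over $Mc^h$. Thus
$\rk(h/Mc^h)\le\rk N_G(T)=\rk H$. As $\rk(c^h,h/M)=\rk H+\rk G$, the element
$c^h$ is generic.
\end{proof}

\section{Basic results}\label{sec:basic}

A \emph{C-group} is a group of finite Morley rank in each of whose connected
subgroups the Carter subgroups are conjugate.

\begin{lemma}\label{cover}
Let $H$ be a connected C-group and $E$ a normal subgroup. If $H/E$ is
nilpotent, then every Carter subgroup of $H$ covers $H/E$. Every section of a
C-group is a C-group.
\end{lemma}

\begin{proof}
Let $C$ be a Carter subgroup. By a Frattini argument, $E^\circ C$ has finite
index in its normalizer. If $H/E$ is nilpotent then so is $H/E^\circ$, and the
normalizer condition gives $E^\circ C=H$.

Now let $E$ be arbitrary and let $\bar Q$ be a Carter subgroup of $H/E$. A
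Carter subgroup $C$ of its preimage covers $\bar Q$. So $N_H^\circ(C)$ lies in
that preimage, and $C$ is a Carter subgroup of $H$. Thus the Carter subgroups
of $H/E$ are conjugate. The same applies to all connected subgroups of $H$.
\end{proof}

\begin{definition}\label{root}
Let $1\le r<\infty$. An \emph{$r$-root} of $H$ is a subgroup of degree $r$
which is normalized, but not centralized, by a subgroup of $H$ of some degree
$s<r$.
\end{definition}

\begin{lemma}\label{noroot}
If a Sylow $\Uir$-subgroup $S$ of $H$ is not an $r$-root, then $S=C_r$ for some
Carter subgroup $C$ of $H$. In a C-group without $r$-roots, the Sylow
$\Uir$-subgroups are conjugate, and are exactly the groups $C_r$ with $C$ a
Carter subgroup.
\end{lemma}

\begin{proof}
Let $C$ be a Carter subgroup of $N_H^\circ(S)$. By Lemma \ref{nil}(1), $SC$ is
nilpotent. So $S\le C$, and $S=C_r$. Then $N_H^\circ(C)\le N_H^\circ(S)$, and
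$C$ is a Carter subgroup of $H$. The second statement follows.
\end{proof}

For $1\le r\le\infty$, call a group \emph{$r$-high} if it is atoral and has no
nontrivial subgroup of degree less than $r$.

\begin{lemma}\label{high}
A connected C-group $H$ with an $r$-high Carter subgroup $C$ is $r$-high.
\end{lemma}

\begin{proof}
By Fact \ref{tori}, $H$ is atoral. Let $s$ be the least degree of a nontrivial
subgroup of $H$. If $s<\infty$, then $H$ has no $s$-root, so $C_s\ne1$ by Lemma
\ref{noroot}. Hence $s\ge r$.
\end{proof}

Call a group \emph{plain} if it is an atoral C-group with no bad section.
Sections of plain groups are plain.

\begin{lemma}\label{rootless}
A connected plain group with no $r$-root for any $r$ is nilpotent.
\end{lemma}

\begin{proof}
Otherwise let $R$ be minimal among its nonnilpotent connected subgroups. If $R$
were nonsolvable, its quotient by its solvable radical would be bad. So $R$ is
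solvable, $R'$ is nilpotent \cite[Corollary 9.9]{BN}, and $R=R'C$ with $C$ a
Carter subgroup. For $s<m$, the group $C_s$ centralizes $(R')_m$. This holds by
hypothesis if $m<\infty$, and by Fact \ref{U}(6) if $m=\infty$, as $C_0=1$. By
Lemma \ref{nil}(1), $C$ acts nilpotently on each $(R')_m$. So $R$ is nilpotent,
a contradiction.
\end{proof}

We next describe the action of a plain group on a normal subgroup of degree
$m$.

\begin{lemma}\label{action}
Let $N$ be a connected plain group and $V$ a normal subgroup of degree $m$,
where $1\le m<\infty$. Put $\hat N=\Uim(N)\,C_N^\circ(V)$.
\begin{enumerate}[\rm(1)]
\item $N/\hat N$ is abelian and torsion-free, and its minimal sections have
rank less than $m$.
\item $\hat N/C_N^\circ(V)$ is nilpotent, with no nontrivial subgroup of degree
other than $m$.
\end{enumerate}
\end{lemma}

The proof uses linearization in characteristic zero.

\begin{fact}[\cite{LW93}; {\cite[Theorem A.20]{BN}}]\label{LW}
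Let an infinite group $\Gamma$ act faithfully on a torsion-free abelian group
$X$, in finite Morley rank, with no proper nontrivial invariant subgroup. Then
$X$ is a finite-dimensional vector space over a definable algebraically closed
field $k$ of characteristic zero, and $\Gamma\le{\rm GL}(X)$.
\end{fact}

For such a field, $k_+$ is minimal \cite[Corollary 3.3]{Po01}.

\begin{proof}[Proof of Lemma \ref{action}]
Take a maximal chain of $N$-invariant subgroups of $V$. Let $X$ be a factor for
which $\Gamma=N/C_N(X)$ is nontrivial, and apply Fact \ref{LW}. As $X=[X,N]$ is
a section of $[V,N]$, Fact \ref{U}(5) gives $\rk k=m$.

Suppose that $\Gamma$ contains a unipotent element $a\ne1$. The Zariski closure
of $\langle a\rangle$ is a copy of the minimal group $k_+$, so it lies in
$\Gamma$. Its $\Gamma$-conjugates generate a connected algebraic group, normal
in $\Gamma$. This group contains no nontrivial algebraic torus, since $\Gamma$
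is atoral, and so it is unipotent. Its fixed space is nonzero and
$\Gamma$-invariant, hence equal to $X$. This is absurd.

By the Lie--Kolchin theorem, every connected solvable subgroup of $\Gamma$
therefore embeds in a power of $k^*$. Since $\Gamma$ has no bad section, it has
no minimal nonsolvable connected subgroup. So $\Gamma$ itself embeds in a power
of $k^*$.

Let $N^*$ be the connected component of the common centralizer of all the
factors. Then $N/N^*$ is abelian, and maps with finite kernel to a product of
groups $k^*$. So it is divisible, and hence torsion-free. Each $k^*$ is
connected of rank $m$ and has infinite torsion, so the minimal sections of
$N/N^*$ have rank less than $m$. In particular $\hat N\le N^*$.

The group $\Delta=N^*/C_N^\circ(V)$ acts on $V$ with finite kernel and
centralizes the factors of our chain. So $V\rtimes\Delta$ is nilpotent. For
$s\ne m$, the group $\Delta_s$ centralizes $V$, and is therefore trivial. By
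Fact \ref{U}(1), $N^*=\hat N$.
\end{proof}

\section{Pure elements}\label{sec:pure}

The factors in Fact \ref{U}(2) may have infinite intersections, so an element
need not have a well defined component in each degree. We compensate by
counting composition factors.

A torsion-free nilpotent group $Q$ has a central series with minimal factors.
For a set $\pi$ of positive integers, let $\rk_\pi Q$ be the sum of the ranks
of those factors whose rank lies in $\pi$. By the Jordan--H\"older theorem,
this is well defined and additive in extensions. We write $\rk_m$, $\rk_{<m}$,
and so on. By Fact \ref{U}(1), $\rk_sQ=\rk_sQ_s$, and $Q$ has degree $s$ if and
only if all its minimal quotients have rank $s$. For a connected nilpotent
atoral group, $\rk_\pi$ refers to its divisible part.

A torsion-free abelian group is \emph{$\pi$-pure} if the ranks of its minimal
quotients lie in $\pi$. For an element $x$ put $A_x=d(x)^\circ$. This group is
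divisible, and equals $d(x^n)$ for some $n\ge1$. We call $x$ \emph{$\pi$-pure}
if $A_x$ is torsion-free and $\pi$-pure. Its \emph{weight} is then
\[ w_\pi(x/M)=\rk(x/M)-\rk_{\pi'}A_x , \]
where $\pi'$ is the complement of $\pi$.

\begin{lemma}\label{split}
Let $B$ be a torsion-free abelian group and $X$ a minimal subgroup, with
$\rk X\notin\pi$ and $B/X$ $\pi$-pure. Either $B$ is $\pi$-pure and $X$ has no
complement, or $X$ has exactly one complement.
\end{lemma}

\begin{proof}
If $B$ is $\pi$-pure, then $X$ is not a quotient of $B$. Otherwise $B$ maps
onto a minimal group whose rank is not in $\pi$. The kernel does not contain
$X$, so it is a complement. Every complement is $\pi$-pure, and so lies in this
kernel.
\end{proof}

\begin{lemma}\label{exists}
Let $P$ be a torsion-free group of degree $m$, defined over a model $M$. There
is an $m$-pure $u\in P$ with $w_m(u/M)=\rk_mP$ which lies in no proper
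$M$-definable subgroup of $P$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the intersection of the maximal proper subgroups of $P$. Then
$P/\Phi$ embeds in a finite product of minimal groups of rank $m$. Take an
$M$-definable central series $P=P^0>\dots>P^k=1$ through $\Phi$, with minimal
factors. We construct successive $m$-pure lifts $u_i\in P/P^i$ of weight
$\rk_m(P/P^i)$, starting from $u_0=1$.

Let $X=P^i/P^{i+1}$, and let $B$ be the preimage of $d(u_i)$ in $P/P^{i+1}$.
This is an abelian group. If $B$ is $m$-pure, let $u_{i+1}$ be generic over
$Mu_i$ among the lifts of $u_i$. Then $d(u_{i+1})$ is $B$ or a complement to
$X$, and it is $B$ if $\rk X\ne m$. The weight thus increases by $m$ if
$\rk X=m$, and is unchanged otherwise. If $B$ is not $m$-pure, then
$\rk X\ne m$. We take the lift lying in the unique complement to $X$, and the
weight is unchanged.

The element $u=u_k$ is generic modulo $\Phi$. As $P^*\Phi<P$ for every proper
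subgroup $P^*$, the last assertion follows.
\end{proof}

\begin{lemma}\label{bound}
Let $B$ be a torsion-free abelian group defined over $M$, and let $L=d(y)$ be a
$\pi$-pure subgroup. Then $\rk(\code L/M)\le\rk_\pi(B/L)$.
\end{lemma}

\begin{proof}
Adding parameters independent from $\code L$, we may assume that $B$ has an
$M$-definable series $B=B^0>\dots>B^k=0$ with minimal factors. Put $L^i=L+B^i$.
By additivity it suffices to show that
\[ \rk(\code{L^{i+1}}/M\code{L^i})\le\rk_\pi(L^i/L^{i+1}). \]
We may assume $L^{i+1}\ne L^i$. Then $L^{i+1}/B^{i+1}$ is a $\pi$-pure
complement to $X=B^i/B^{i+1}$ in $L^i/B^{i+1}$. If $\rk X\notin\pi$, it is
unique by Lemma \ref{split}.

Suppose $\rk X\in\pi$. The group $L^i/B^i$ is the definable hull of the image
of $y$. So it is also $d(z)$ for some $z$ independent from $\code{L^{i+1}}$
over $M\code{L^i}$. The complement is the definable hull of its unique element
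above $z$, and this element has rank at most $\rk X$ over $Mz$. The bound
follows by independence.
\end{proof}

\begin{proposition}\label{glue}
Let $u,v$ be commuting elements of an atoral group. Suppose that $u$ is
$m$-pure with $d(u)$ connected, and that $v$ is $(>m)$-pure. Then $x=uv$ is
$(\ge m)$-pure, $d(x)=d(u)d(v)$, and
\[ w_{\ge m}(x/M)\ \ge\ w_m(u/M)+w_{>m}(v/Mu). \]
\end{proposition}

Here $M$ defines the ambient group, but need not define the atoral subgroup
containing $u$ and $v$.

\begin{proof}
Put $Y=d(u)$ and $Z=A_v=d(v^n)$. The group $d(u)d(v)/d(x)$ is an image both of
$Y$ and of $d(v)$. Being connected, it is an image of $Z$. A minimal quotient
would have rank both equal to and greater than $m$, so this group is trivial.
Hence $B:=A_x=YZ$, which is $(\ge m)$-pure.

Let $I=Y\cap Z$. Given $x$, $Y$ and $Z$, the element $u^n$ lies in the coset
$Y\cap x^nZ$ of $I$, and $u$ is its only $n$th root in $Y$. Applying Lemma
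\ref{bound} over $Mx$ to $Y$ and to $Z$, we get
\begin{align*}
\rk(u/Mx)&\le\rk_m(B/Y)+\rk_{>m}(B/Z)+\rk I\\
 &=\rk_mZ+\rk_{>m}Y+\rk_{<m}I .
\end{align*}
Also $\rk_{<m}B=\rk_{<m}Y+\rk_{<m}Z-\rk_{<m}I$. Therefore
\begin{align*}
w_{\ge m}(x/M)&=\rk(u,v/M)-\rk(u/Mx)-\rk_{<m}B\\
 &\ge\rk(u/M)+\rk(v/Mu)-\rk_{\ne m}Y-\rk_{\le m}Z . \qedhere
\end{align*}
\end{proof}

\section{A counting theorem}\label{sec:count}

For an atoral group $H$, let $n_s(H)$ be the maximum of $\rk_sQ$ over its
subgroups $Q$ of degree $s$. Put $n_{<m}(H)=\sum_{1\le s<m}n_s(H)$. Throughout
this section $1\le m<\infty$, and normalizers and centralizers are taken in
$H$.

\begin{theorem}\label{count}
Let $H$ be a connected plain group with no $s$-root for $s<m$. For every $M$
there is a $(\ge m)$-pure element $x\in H$ with
\[ w_{\ge m}(x/M)\ \ge\ \rk H-n_{<m}(H). \]
\end{theorem}

We shall choose the degree $m$ part of $x$ in a suitable Sylow $\Uim$-subgroup,
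and find the rest in its centralizer. This requires control of fusion. Fix a
Sylow $\Uim$-subgroup $P$ of a group $H$. Call a subgroup $V\le P$ of degree
$m$ \emph{controlled} if every Sylow $\Uim$-subgroup of $H$ containing $V$ is
conjugate to $P$ under $C^\circ(V)$. Clearly $P$ is controlled. In the next two
lemmas $H$ need not be plain.

\begin{lemma}\label{control}
Let $V<P$ have degree $m$, and suppose that all subgroups of $P$ of degree $m$
properly containing $V$ are controlled. Put $W=\Uim(N_P(V))$.
\begin{enumerate}[\rm(1)]
\item $W>V$, and $W$ is a Sylow $\Uim$-subgroup of $N(V)$.
\item If $N^\circ(V)$ is plain and $C^\circ(V)$ has no $m$-root, then $V$ is
controlled.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact \ref{U}(3), $W>V$, so $W$ is controlled. Let $W\le W^*\le N(V)$ with
$W^*$ of degree $m$. Some element of $C^\circ(W)\le C(V)$ conjugates $W^*$ into
$P$, and hence into $W$. This proves (1).

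For (2), let $N=N^\circ(V)$, and let $\hat N$ be as in Lemma \ref{action}. We
check that $\hat N$ has no $m$-root. Let $T\le\hat N$ have degree $s<m$ and
normalize a subgroup $Y\le\hat N$ of degree $m$. By Lemma \ref{action}(2),
$T\le C^\circ(V)$. So $[Y,T]$ lies in $C^\circ(V)$, and it has degree $m$ by
Fact \ref{U}(5). By hypothesis $[Y,T,T]=1$, and Lemma \ref{nil}(2) gives
$[Y,T]=1$.

By Lemma \ref{noroot}, the Sylow $\Uim$-subgroups of $\hat N$ are conjugate,
and $W=D_m$ for a Carter subgroup $D$ of $\hat N$. By Lemma \ref{cover}, $D$
covers $\hat N/C^\circ(V)$, and by Fact \ref{U}(1) so does $W$. Thus every
subgroup of $N$ of degree $m$ is conjugate into $W$ under $C^\circ(V)$.

Let $P^*\ge V$ be a Sylow $\Uim$-subgroup of $H$. After conjugating by
$C^\circ(V)$, we may assume that $\Uim(N_{P^*}(V))$ lies in $W$. This subgroup
properly contains $V$, so it is controlled. Hence $P^*$ is conjugate to $P$
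under $C^\circ(V)$.
\end{proof}

\begin{lemma}\label{conjugates}
Let $H$ be connected and $P$ torsion-free, both defined over a model $M$. Take
$u\in P$ as in Lemma \ref{exists}. Suppose that $d(u)$ is controlled and that
$K=C^\circ(u)$ is atoral. Put $t=\rk\bigl(N(P)/PC(P)\bigr)$. If $h\in H$ is
generic over $Mu$, then
\[ w_m(u^h/M)\ \ge\ \rk H-\rk K+n_m(K)-t . \]
\end{lemma}

\begin{proof}
Since $d(u)$ is controlled, the set $\{g\in H:u^g\in P\}$ lies in $K\,N(P)$.
Its rank is thus at most $\rk K+\rk u^{N(P)}\le\rk K+t+\rk u^P$. It is in
definable bijection with $\{g\in H:u^h\in P^g\}$, which contains $h$ and is
definable over $Mu^h$. As $\rk(u^h,h/M)=\rk(u/M)+\rk H$, we obtain
\[ w_m(u^h/M)\ge\rk_mP+\rk H-\rk K-t-\rk u^P . \]
For $s\ne m$ we have $P_s\le Z(P)$. So $\rk u^P=\rk_mP-\rk_mC_P(u)$. Finally,
if $Y\le K$ has degree $m$, then so has $Yd(u)$, which is therefore
$K$-conjugate into $P$. Hence $n_m(K)\le\rk_mC_P(u)$.
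\end{proof}

We do not know that the Sylow $\Uim$-subgroups of a plain group are conjugate.
We get around this by choosing one with a small centralizer.

\begin{proposition}\label{extremal}
Let $H$ be as in Theorem \ref{count}. Choose a Sylow $\Uim$-subgroup $P$ with
$\nu=n_{<m}(C^\circ(P))$ minimal. Let $M$ be a model over which $H$ and $P$ are
defined, and take $u\in P$ as in Lemma \ref{exists}. Then $d(u)$ is controlled,
$n_{<m}(C^\circ(u))\le\nu$, and $C^\circ(u)$ has no $m$-root.
\end{proposition}

\begin{proof}
For $1\le s<m$, Lemma \ref{noroot} applies to the Sylow $\Uis$-subgroups of
every connected subgroup of $H$.

\smallskip\noindent
\emph{Step 1. If $V$ has degree $m$ and $n_{<m}(C^\circ(V))\le\nu$, then
$C^\circ(V)$ has no $m$-root.}

Suppose that $Y,T\le C^\circ(V)$ have degrees $m$ and $s<m$, and that $T$
normalizes $Y$ without centralizing it. Let $N=(C(V)\cap N(Y))^\circ$, and let
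$E=C^\circ(VY)$, a normal subgroup of $N$. Take a Sylow $\Uis$-subgroup
$S\ge T$ of $N$. Every subgroup of $E$ of degree $s$ is conjugate into
$S\cap E$, and $S/(S\cap E)$ is nontrivial of degree $s$. So
$n_s(E)<\rk_sS\le n_s(C^\circ(V))$, whence $n_{<m}(E)<\nu$. A Sylow
$\Uim$-subgroup of $H$ containing $VY$ now contradicts the choice of $P$.

\smallskip\noindent
\emph{Step 2. If $T\le N(P)$ has degree $s<m$ and centralizes $u$, then $T$
centralizes $P$.}

By Lemma \ref{action}, the group $\Gamma=N^\circ(P)/PC^\circ(P)$ is abelian. It
acts on $\bar P=P/P'$. Fix an $M$-definable maximal chain of $\Gamma$-invariant
subgroups of $\bar P$, of length $k$. The subgroup $C_{\bar P}(T)$ is
$\Gamma$-invariant, so it covers or avoids each factor. Let $\Delta\le\Gamma$
be the common centralizer of the factors that it covers. Then $\Delta$ is
$M$-definable and contains the image of $T$. The $M$-definable subgroup
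\[ \{y\in\bar P:[y,\underbrace{\Delta,\dots,\Delta}_{k}]=1\} \]
contains $C_{\bar P}(T)$, and so contains the image of $u$. By the choice of
$u$ it is all of $\bar P$. Thus $T$ acts nilpotently on $\bar P$, and Lemma
\ref{nil}(2) applies.

\smallskip\noindent
\emph{Step 3. If $d(u)\le V\le P$ and $V$ has degree $m$, then $V$ is
controlled and $n_{<m}(C^\circ(V))\le\nu$.}

We use downward induction on $\rk V$. The case $V=P$ is clear. Let $V<P$, put
$W=\Uim(N_P(V))$, and put $R=C^\circ(V)W$. By Lemma \ref{control}(1), $W$ is a
Sylow $\Uim$-subgroup of $R$. We show that it is not an $m$-root of $R$.

Let $T\le N_R(W)$ have degree $s$, with $1\le s<m$. As
$W_s\le Z(W)\le C^\circ(V)$, Fact \ref{U}(1) gives $\Uis(R/C^\circ(V))=1$. So
$T\le C^\circ(V)$, and the group $F=TC^\circ(W)$ centralizes $u$. Since $W$ is
controlled and $F$ normalizes $W$, a Frattini argument gives
$F=C^\circ(W)N_F(P)$. The quotient $F/C^\circ(W)$ has degree $s$, so it is
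covered by $\Uis(N_F(P))$. This last group centralizes $P$ by Step 2. Hence $F$
centralizes $W$, as required.

By Lemma \ref{noroot}, $W=D_m$ for a Carter subgroup $D$ of $R$. For $s<m$, the
group $D_s$ is a Sylow $\Uis$-subgroup of $R$, and it centralizes $W$. So
\[ n_{<m}(C^\circ(V))\le n_{<m}(R)\le n_{<m}(C^\circ(W))\le\nu . \]
By Step 1 and Lemma \ref{control}(2), $V$ is controlled.

\smallskip
The proposition follows from Steps 3 and 1 with $V=d(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
We argue by downward induction on $m$, for all connected subgroups of a given
plain group at once. We may enlarge $M$ to a model over which the groups chosen
below, before $u$, are defined.

If $m>\rk H$, then $H$ has no roots at all, and is nilpotent by Lemma
\ref{rootless}. A generic element $x$ of $H_\infty$ has $A_x=1$ and weight
$\rk H_\infty=\rk H-n_{<m}(H)$.

For the inductive step, take $P$, $\nu$ and $u$ as in Proposition
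\ref{extremal}, and $K$, $t$ and $h$ as in Lemma \ref{conjugates}. The group
$K^h$ has no $s$-root for $s\le m$. By induction it has a $(>m)$-pure element
$v$ with
\[ w_{>m}(v/Mu^h)\ge\rk K-n_{<m}(K)-n_m(K)\ge\rk K-\nu-n_m(K). \]
By Lemma \ref{conjugates} and Proposition \ref{glue}, the element $x=u^hv$ is
$(\ge m)$-pure, of weight at least $\rk H-\nu-t$.

It remains to show that $\nu+t\le n_{<m}(H)$. Let $D$ be a Carter subgroup of
$N=N^\circ(P)$, and put $\hat N=PC^\circ(P)$. By Lemmas \ref{action} and
\ref{cover}, $D$ covers $N/\hat N$, and $t=\rk_{<m}(N/\hat N)$. For $s<m$,
every subgroup of $C^\circ(P)$ of degree $s$ is conjugate into $D\cap\hat N$,
by Lemma \ref{noroot}. So
\[ n_s(H)\ge\rk_sD\ge n_s(C^\circ(P))+\rk_s(N/\hat N), \]
and we sum over $s<m$.
\end{proof}

\section{Carter subgroups}\label{sec:carter}

\begin{theorem}\label{carter}
Let $G$ be a group of finite Morley rank satisfying {\rm(L)}. Then the Carter
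subgroups of $G$ are conjugate.
\end{theorem}

The inductive step is the following.

\begin{proposition}\label{step}
Let $G\ne1$ be connected and saturated. Suppose that every local subgroup of
$G$ is a C-group with no atoral bad section. Then the Carter subgroups of $G$
are conjugate.
\end{proposition}

In the next two lemmas $G$ is as in the proposition. If $V\ne1$ is nilpotent
and $x\ne1$, then $N^\circ(V)$ and $C^\circ(x)$ lie in local subgroups. So they
are C-groups, and they are plain whenever they are atoral.

\begin{lemma}\label{finite}
Let $C$ be an $r$-high Carter subgroup of $G$ with $P=C_r\ne1$ and $r<\infty$.
\begin{enumerate}[\rm(1)]
\item $P$ is a Sylow $\Uir$-subgroup of $G$. Every nontrivial $V\le P$ of
degree $r$ is controlled, and $N^\circ(V)$ is $r$-high.
\item If $g\in G$ is generic over a model $M$ defining $C$, then $d(g)$
contains a conjugate of such a subgroup $V$.
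\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{high}, $N^\circ(P)$ is $r$-high, so it has no $r$-root. By Lemma
\ref{noroot}, $P$ is a Sylow $\Uir$-subgroup of $N^\circ(P)$, and hence of $G$.

We prove the rest of (1) by downward induction on $\rk V$. Let $V<P$. By Lemma
\ref{control}(1), $W=\Uir(N_P(V))$ is a Sylow $\Uir$-subgroup of $N^\circ(V)$.
By induction $N^\circ(W)$ is $r$-high, so $W$ is not an $r$-root. Thus $W=D_r$
for a Carter subgroup $D$ of $N^\circ(V)$. As $D\le N^\circ(W)$, Lemma
\ref{high} shows that $N^\circ(V)$ is $r$-high. It is therefore plain and has
no $r$-root, and Lemma \ref{control}(2) shows that $V$ is controlled.

For (2), take $u\in P$ as in Lemma \ref{exists}, and $K$, $t$ and $h$ as in
Lemma \ref{conjugates}, with $H=G$. Here $u\ne1$, so $K$ is $r$-high by (1).
Since $N^\circ(P)$ is $r$-high, Lemma \ref{action}(1) and Fact \ref{U}(1) give
$t=0$. Hence
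\[ w_r(u^h/M)\ge\rk G-\rk K+n_r(K). \]
The plain group $K^h$ has no $s$-root for $s\le r$, and $n_{<r}(K)=0$. Theorem
\ref{count} gives a $(>r)$-pure $v\in K^h$ with
\[ w_{>r}(v/Mu^h)\ge\rk K-n_r(K). \]
By Proposition \ref{glue}, the element $x=u^hv$ satisfies $\rk(x/M)\ge\rk G$
and $d(u)^h\le d(x)$. As $G$ is connected, $x$ and $g$ have the same type over
$M$.
\end{proof}

\begin{lemma}\label{infinite}
Let $C$ be a Carter subgroup of $G$ of degree $\infty$, and let $1\ne x\in C$.
Then $C^\circ(x)\le C$, and $C$ is the only Carter subgroup containing $x$. The
union of the conjugates of $C$ is generic in $G$.
\end{lemma}

\begin{proof}
We first show that $N^\circ(V)\le C$ for every nontrivial connected $V\le C$,
by downward induction on $\rk V$. If $V<C$, then $W=N_C^\circ(V)>V$, so
$N^\circ(W)\le C$. Thus $W$ is a Carter subgroup of $N^\circ(V)$. By Lemmas
\ref{high} and \ref{rootless}, $N^\circ(V)$ is nilpotent, and so equals $W$.

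In the same way, the nontrivial group $C_C^\circ(x)$ is a Carter subgroup of
$C^\circ(x)$, and so equals $C^\circ(x)$. If a Carter subgroup $D$ contains
$x$, then $Z^\circ(D)\le C^\circ(x)\le C$. So $D\le N^\circ(Z^\circ(D))\le C$,
and $D=C$. In particular, distinct conjugates of $C$ meet trivially. Their
union has rank $\rk G-\rk N(C)+\rk C=\rk G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $C$ and $D$ be Carter subgroups, and let $g$ be generic over a model
defining both. If one of them is atoral, then $C^\circ(g)$ is atoral by Lemma
\ref{finite} or \ref{infinite}. Then $G$ is atoral by Lemma \ref{gentorus}. So
either both are atoral or neither is.

Suppose that neither is. Let $T\ne1$ be the maximal pseudo-torus of $C$. A
pseudo-torus containing $T$ lies in a Carter subgroup of the C-group
$N^\circ(T)$, and so is conjugate into $C$. Hence $T$ is a maximal pseudo-torus
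of $G$. The same applies to $D$, so by Fact \ref{tori} we may assume that $T$
is also the maximal pseudo-torus of $D$. Then $C$ and $D$ are conjugate in
$N^\circ(T)$.

Suppose that both are atoral. If one has degree $\infty$, then $g$ has finite
order, so by Lemma \ref{finite}(2) both have degree $\infty$. Then $g$ lies in
a conjugate of each, and these conjugates coincide by Lemma \ref{infinite}.

Otherwise let $r$ and $s$ be least with $C_r\ne1$ and $D_s\ne1$. By Lemma
\ref{finite}, after conjugating $C$ and $D$, the abelian group $d(g)$ contains
nontrivial subgroups $V\le C_r$ and $W\le D_s$ of degrees $r$ and $s$. As
$W\le N^\circ(V)$ and $V\le N^\circ(W)$, we have $r=s$. A Sylow $\Uir$-subgroup
containing $VW$ is conjugate to both $C_r$ and $D_r$, by Lemma \ref{finite}(1).
So we may assume $C_r=D_r$, and then $C$ and $D$ are conjugate in
$N^\circ(C_r)$.
\end{proof}

To dispose of saturation we use the structure of bad groups.

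\begin{fact}[{\cite[Theorem 13.3]{BN}}]\label{bad}
A bad group $E$ has a proper connected nilpotent subgroup $B$ whose conjugates
cover $E$, with $B\cap B^g=1$ for $g\notin B$.
\end{fact}

\begin{lemma}\label{transfer}
Condition {\rm(L)} passes to elementary extensions.
\end{lemma}

\begin{proof}
Suppose that, in an elementary extension of $G$, the normalizer of an abelian
subgroup $A\ne1$ has an atoral bad section $E$. Take $B$ as in Fact \ref{bad}.
Then $\rk B<\rk E$, and $B$ has a series whose factors have bounded exponent or
are additive groups of fields of characteristic zero. These properties,
together with the nilpotence, covering and intersection properties of $B$, are
first order in the parameters. So we find $A$, $E$ and $B$ with these
properties over $G$ itself.

The series shows that $B$ is atoral. A nontrivial abelian subgroup of $E$ lies
in a unique conjugate of $B$, which contains its normalizer. So every solvable
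subgroup of $E$ is conjugate into $B$. Hence $E^\circ$ is atoral and
nonsolvable, and a minimal nonsolvable connected subgroup has a bad quotient.
Thus (L) fails in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carter}]
We may assume that $G$ is connected. Conjugacy of two given subgroups is first
order, so by Lemma \ref{transfer} we may assume that $G$ is saturated. By
Proposition \ref{step}, it suffices to show that every section of $G$ with no
atoral bad section is a C-group.

If not, let $H$ be a connected section of least rank which has no atoral bad
section and whose Carter subgroups are not conjugate. Let $A$ be an abelian
normal subgroup of $H$. For a Carter subgroup $C$, a Frattini argument in the
solvable group $CA^\circ$ shows that $CA/A$ is a Carter subgroup of $H/A$. By
Fact \ref{solv}, two Carter subgroups with the same image are conjugate. So
$H/A$ is again a counterexample, and $A$ is finite.

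Replacing $H$ by the centerless group $H/Z(H)$, we may thus assume that $H$ has
no nontrivial abelian normal subgroup. Its local subgroups are then proper, and
hence C-groups. This contradicts Proposition \ref{step}.
\end{proof}

Since (L) passes to subgroups, Lemma \ref{cover} and the Frattini argument give
the following.

\begin{corollary}\label{sections}
Let $G$ satisfy {\rm(L)}. Then every section of $G$ is a C-group. If $E$ is
normal in $G$ and $C$ is a Carter subgroup of $E$, then $G=E\,N_G(C)$.
\end{corollary}

\section{Sylow $\Uir$-subgroups}\label{sec:sylow}

\begin{theorem}\label{sylow}
Let $G$ be a group of finite Morley rank satisfying {\rm(L)}, and let $r\ge1$.
If no nonalgebraic infinite simple section of $G$ has an $r$-root, then the
Sylow $\Uir$-subgroups of $G$ are conjugate. More precisely, if conjugacy fails
in $G$, then it fails in a nonalgebraic simple section of $G$, one of whose
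Sylow $\Uir$-subgroups is an $r$-root.
\end{theorem}

We need a way to recognize Carter subgroups, which comes from the construction
in \cite{FJ05}. The \emph{signature} of a connected nilpotent group $Q$ is the
sequence $(\rk Q_0,\rk Q_1,\dots,\rk Q_\infty)$. Signatures are ordered
lexicographically, and only finitely many occur in a given group.

\begin{lemma}\label{signature}
In a C-group, the Carter subgroups are exactly the connected nilpotent
subgroups of greatest signature.
\end{lemma}

\begin{proof}
Let $Q$ be connected and nilpotent, but not a Carter subgroup. Take a minimal
subgroup $A/Q$ of $N^\circ(Q)/Q$, and let $k$ be its degree. By Fact
\ref{U}(1), the solvable group $A$ has a subgroup $R\not\le Q$ of degree $k$.
By Fact \ref{U}(4), $\bigl(\prod_{s\le k}Q_s\bigr)R$ is nilpotent, and it has
greater signature than $Q$. So subgroups of greatest signature are Carter
subgroups. The converse follows by conjugacy.
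\end{proof}

\begin{proof}[Proof of Theorem \ref{sylow}]
We write ``Sylow subgroup'' for ``Sylow $\Uir$-subgroup''. Suppose that
conjugacy fails in $G$, and let $H$ be a connected section of least rank in
which it fails. By Corollary \ref{sections}, $H$ is a C-group.

If $E$ is normal in $H$ and conjugacy holds in $H/E$, then all Sylow subgroups
of $H$ are conjugate into the preimage of one Sylow subgroup of $H/E$. For $E$
solvable this contradicts Fact \ref{solv}. So, after factoring out the finite
center, we may assume that $H$ has no nontrivial solvable normal subgroup.

\smallskip\noindent
\emph{Step 1. Two Sylow subgroups containing a common nontrivial subgroup of
degree $r$ are conjugate.}

Take a counterexample $S,S^*$ with $V=\Uir(S\cap S^*)$ of maximal rank. The
groups $W=\Uir(N_S(V))$ and $W^*=\Uir(N_{S^*}(V))$ properly contain $V$. As
$N^\circ(V)<H$, its Sylow subgroups are conjugate. After conjugating $S^*$ by
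$N^\circ(V)$, we may therefore assume that $W$ and $W^*$ lie in one Sylow
subgroup of $H$. By maximality this is conjugate to both $S$ and $S^*$, a
contradiction.

Thus a nontrivial subgroup $V$ of degree $r$ determines a conjugacy class $[V]$
of Sylow subgroups. If one such subgroup normalizes another, then they
determine the same class, by Fact \ref{U}(4).

\smallskip\noindent
\emph{Step 2. $H$ is simple.}

Otherwise $H$ has a proper nontrivial connected normal subgroup $E$. Conjugacy
holds in $H/E$, so it fails in the preimage of a Sylow subgroup of $H/E$. By
minimality this preimage is $H$. So $H/E$ has degree $r$, and after enlarging
$E$ we may assume that $H/E$ is minimal.

Let $S$ be a Sylow subgroup of $H$. If $S\le E$, then $H=E\,N(S)$ by a Frattini
argument. Then $\Uir(N(S))\not\le E$ by Fact \ref{U}(1), although
$\Uir(N(S))=S$. So $S$ covers $H/E$.

Every connected nilpotent subgroup $Q$ covering $H/E$ has $Q_r\ne1$. Among
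those with $[Q_r]=[S]$, choose $Q$ of greatest signature. Let $D$ be a Carter
subgroup of $N=N^\circ(Q_r)$. By Lemma \ref{cover}, $D$ covers $H/E$. Since
$D_r$ normalizes $Q_r$, we have $[D_r]=[S]$. So the signature of $D$ is at most
that of $Q$. By Lemma \ref{signature}, $Q$ is a Carter subgroup of $N$. As
$N^\circ(Q)\le N$, it is a Carter subgroup of $H$.

The Carter subgroups of $H$ are conjugate, so $[S]=[Q_r]$ does not depend on
$S$. This is a contradiction.

\smallskip\noindent
\emph{Step 3. $H$ is not algebraic, and some Sylow subgroup of $H$ is an
$r$-root.}

Suppose that $H$ is an algebraic group over an algebraically closed field. Its
Borel subgroups are conjugate. They are maximal among abstract solvable
subgroups, so they equal their definable hulls. A Sylow subgroup is divisible
and nilpotent, so its Zariski closure is connected and lies in a Borel
subgroup. Fact \ref{solv} now gives a contradiction. The second assertion
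follows from Lemma \ref{noroot}, since $H$ is a C-group.
\end{proof}

Some cases need no assumption about roots in sections.

\begin{corollary}
Let $G$ satisfy {\rm(L)}. The Sylow $\Uir$-subgroups of $G$ which are not
$r$-roots are conjugate. In particular, if $G$ has no nontrivial decent torus
and $r$ is least with $\Uir(G)\ne1$, then all Sylow $\Uir$-subgroups of $G$ are
conjugate.
\end{corollary}

\begin{proof}
Combine Lemma \ref{noroot} with Theorem \ref{carter}.
\end{proof}

One would like to know that Sylow $\Uir$-subgroups are conjugate in every group
of finite Morley rank. By Theorem \ref{sylow}, a counterexample would refute
the Cherlin--Zilber conjecture. Two hypothetical configurations show where our
argument stops.

In the first, a Carter subgroup is a plane $k_+^2$, and each line $L$ in it has
connected centralizer $L\times E_L$, where $E_L$ is a bad group covered by
copies of $k_+$. These centralizers have no nontrivial elements of higher
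degree, so the bound of Theorem \ref{count} fails in them. Condition (L)
excludes this. In the second, a simple group has two nonconjugate maximal
connected solvable subgroups of the form $k_+\rtimes T$. Their unipotent parts
contribute nothing to the generic type, so a genericity argument does not
compare them. The condition on roots excludes this. We can neither construct
nor rule out either configuration.

\end{document}
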